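# A short proof that motivic vanishing cycles form a motivic measure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lunts and Schnürer proved that total motivic vanishing cycles define a ring homomorphism on the Grothendieck ring of varieties over the affine line. Their proof combines the additivity theorem for nearby cycles, the motivic Thom–Sebastiani theorem, and a special compactification of a sum of two functions. We replace all three by one calculation. To a function $f$ we attach the exponential integral $\mathcal E_n$ of the coefficient of $t^n$ in $f(\gamma(t))$. This sequence is multiplicative by construction and satisfies a linear recurrence. Its value at $n=0$ is the required homomorphism.

## 1. Introduction

### 1.1. The theorem

Let $k$ be algebraically closed of characteristic zero. Varieties are reduced, separated and of finite type over $k$, and "snc" means simple normal crossings.

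The group $\mathcal M_S^{\hat\mu}$ is generated by $S$-varieties with a good action of $\hat\mu=\varprojlim\mu_n$. One imposes the scissor relations and the relations

$$[C\times\mathbb A^r]=\mathbb L^r[C] \tag{1}$$

for every fibrewise affine lift of the action on $C$, and then inverts $\mathbb L$ [GLM, §2.2]. By stratification, (1) also holds for affine bundles. It implies $[C\times\mathbb G_m]=(\mathbb L-1)[C]$ when the action on $\mathbb G_m$ is by a character.

Put $F_\epsilon=\{(x,y)\in\mathbb G_m^2:x^n+y^n=\epsilon\}$. Looijenga's convolution of two $\mu_n$-varieties is

$$[C]*[C']=[(C\times C')\times^{\mu_n^2}F_0]-[(C\times C')\times^{\mu_n^2}F_1],$$

where $\mu_n$ acts diagonally on $F_\epsilon$. For varieties over $\mathbb A^1$, use the same formula, add the structure maps, and write $\star$. This gives a commutative ring $\mathcal R=(\mathcal M_{\mathbb A^1}^{\hat\mu},\star)$ and a forgetful homomorphism $\mathcal R\to(\mathcal M_k^{\hat\mu},*)$. A subscript $a$, as in $[C]_a$, places a class over the point $a\in\mathbb A^1$.

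If the action on $T$ is trivial, then

$$[C]\star[T]=[C\times T], \tag{2}$$

because the two terms of the convolution are $(C\times^{\mu_n}\mathbb G_m)\times T$ and its open part $x^n\ne1$. On $K_0(\mathrm{Var}_{\mathbb A^1})$ the product is $[X,f]\star[X',f']=[X\times X',f+f']$.

Let $X$ be smooth and connected, and let $V:X\to\mathbb A^1$ be nonconstant. Take a log resolution of $V^{-1}(a)$, with components $E_i$, multiplicities $N_i$ and open strata $E_I^\circ$. The Denef–Loeser nearby fibre is given by [DL3, §§3.3, 3.5]

$$\psi_{V,a}=\sum_{I\ne\emptyset}(1-\mathbb L)^{|I|-1}[\widetilde E_I^\circ]. \tag{3}$$

Here, if locally $V-a=g\prod_{i\in I}x_i^{N_i}$ with $g$ a unit, the cover $\widetilde E_I^\circ\to E_I^\circ$ has equation $gz^\rho=1$, where $\rho=\gcd_{i\in I}N_i$. The group $\mu_\rho$ acts by multiplication on $z$. For constant $V$, one has $\psi_{V,a}=0$.

The vanishing cycles are $\phi_{V,a}=[V^{-1}(a)]-\psi_{V,a}$. They are zero unless $a$ is a critical value.

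**Theorem** (Lunts–Schnürer [LS1, Theorems 1.1 and 5.9]). *There is a unique homomorphism of $K_0(\mathrm{Var}_k)$-algebras*

$$\Phi:(K_0(\mathrm{Var}_{\mathbb A^1}),\star)\longrightarrow\mathcal R$$

*such that $\Phi[X,V]=\sum_{a\in k}(\phi_{V,a})_a$ whenever $X$ is smooth and connected and $V$ is proper. Its composite with $\mathcal R\to(\mathcal M_k^{\hat\mu},*)$ is the unique homomorphism sending each such class to $\sum_a\phi_{V,a}$.*

### 1.2. Previous proofs and what is new

The proof in [LS1] rests on three theorems.

1. Nearby cycles extend additively to the Grothendieck group. This is due to Bittner [Bit], using weak factorization, and to Guibert–Loeser–Merle [GLM, Theorem 3.9], using arcs.
2. The motivic Thom–Sebastiani theorem holds [DL2; Lo; GLM, Theorem 5.18].
3. A sum of two projective functions on smooth varieties has a smooth compactification over $\mathbb A^1$ with no new critical points, whose boundary strata are smooth over $\mathbb A^1$ [LS2, Proposition 6.1].

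The third is needed because a sum of proper functions is usually not proper. Bilu [Bil, Chapter 2] extended the theorem to a relative setting, again through Thom–Sebastiani. Other proofs of the second theorem [Lê; FY] use Hrushovski–Kazhdan integration.

The proof below uses none of these three theorems, and it uses neither weak factorization nor model theory. I know of no earlier proof that avoids them.

The new step is to integrate a Laurent coefficient of $f(\gamma(t))$ over arcs on an *arbitrary* smooth compactification, to which $f$ need not extend. The constant coefficient is kept as the map to $\mathbb A^1$. One sequence then accounts for all critical values and for the behaviour at infinity. Since a product of compactifications is again a compactification, multiplicativity takes a few lines. The whole theorem thus costs one normal crossings calculation, of the kind previously needed for the first theorem alone.

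Several ideas are borrowed, and we reprove what we need of them:

- Exponential integrals, cancellation along a free jet coordinate, and limits of termwise products come from Denef–Loeser [DL2] and Looijenga [Lo].
- The use of $\mathbb G_m$-actions to describe convolution comes from [GLM]; see also [DM].
- The linear cutoff at the boundary, its use for additivity, and the polyhedral Euler characteristics come from [GLM, §§2.9, 3.7–3.9]. Raibaut [Ra] applied such cutoffs to singularities at infinity.

### 1.3. Standard inputs

Apart from the definitions above, we use the following two facts. Resolution and the Jacobian lemma are already needed to establish (3).

**(Res) Compactification and resolution** [N; H]. A smooth variety $U$ has a compactification. Every compactification can be modified outside $U$ to become smooth with snc boundary. Given a smooth closed $Z\subset U$, there is a smooth compactification of $U$ in which the closure of $Z$ is smooth. Finally, a reduced divisor on a smooth variety has a log resolution that is an isomorphism wherever the divisor is already snc [Sz; K, Theorem 10.45].

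**(Jac) The Jacobian lemma** [DL1, Lemma 3.4 and its proof; Lo, §9]. Write $J_mX$ for the space of $k[t]/(t^{m+1})$-points of $X$. Let $h:Y\to X$ be a proper birational morphism of smooth varieties. For $m\ge2e$, let $\Delta\subset J_mY$ consist of the jets along which the Jacobian has order $e$. Then $\Delta$ is a union of fibres of $h_m:J_mY\to J_mX$, and $\Delta\to h_m(\Delta)$ is piecewise an affine bundle of rank $e$. Its fibres are affine subspaces of the fibres of $J_mY\to J_{m-e}Y$.

The action $\gamma(t)\mapsto\gamma(\lambda t)$ of $\mathbb G_m$ is affine on the latter fibres. Hence (1) applies to the bundle in (Jac).

## 2. Two elementary lemmas

Fix $n\ge1$. Consider triples $(A,p,q)$, where $A$ is a $\mathbb G_m$-variety covered by stable affine open sets, and $p,q$ are regular functions satisfying

$$p(\lambda x)=p(x),\qquad q(\lambda x)=\lambda^nq(x).$$

The sets $A_\epsilon=q^{-1}(\epsilon)$ are $\mu_n$-varieties over $\mathbb A^1$ via $p$. Define

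$$\langle A,p,q\rangle=[A_0]-[A_1]\in\mathcal R .$$

This plays the role of the exponential sum of $q$ along the fibres of $p$.

**Lemma 1.** $\langle A\times A',p+p',q+q'\rangle=\langle A,p,q\rangle\star\langle A',p',q'\rangle$.

*Proof.* Both sides are additive under partitions into stable locally closed subsets. So we may assume that each of $q,q'$ is either zero or nowhere zero.

If both are nowhere zero, then $A=A_1\times^{\mu_n}\mathbb G_m$ with $q=x^n$, and likewise for $A'$. Thus $\{q+q'=\epsilon\}=(A_1\times A_1')\times^{\mu_n^2}F_\epsilon$, and the claim is the definition of $\star$.

Otherwise, say $q'=0$. By Noetherian induction we may shrink $A'$ to the spectrum of a graded domain. After inverting its homogeneous generators, there is a homogeneous unit whose degree generates all degrees that occur. Hence $A'=T$ or $A'=T\times\mathbb G_m$. The action is trivial on $T$ and by a character on $\mathbb G_m$, and $p'$ factors through $T$. A factor $\mathbb G_m$ multiplies both sides by $\mathbb L-1$. For $A'=T$ the claim is (2). ∎

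Since $[C]=-\langle C\times^{\mu_n}\mathbb G_m,p,x^n\rangle$, Lemma 1 also reproves that $\star$ is associative.

Let $\Lambda=\mathbb Z[\mathbb L^{\pm1}]$. Call a sequence $(u_n)_{n\ge1}$ in $\mathcal R$ **recurrent** if it extends to a sequence indexed by $\mathbb Z$ whose translates lie in a finitely generated $\Lambda$-module of sequences. For example, $\mathbb L^{cn}$ is recurrent for every integer $c$.

Write $\chi$ for the Euler characteristic with compact support. It is additive and equals $(-1)^r$ on an open $r$-cell.

**Lemma 2.**

(a) *The extension of a recurrent sequence is unique. Recurrent sequences form a ring under termwise operations, and $u\mapsto u_0$ is a ring homomorphism.*

(b) *Let $Q\subset\mathbb R^I$ be bounded and defined by finitely many rational affine inequalities, strict or not. For $\nu\in\mathbb Z^I$, the sequence*

$$u_n=\sum_{v\in nQ\cap\mathbb Z^I}\mathbb L^{-\nu\cdot v}$$

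*is recurrent, and $u_0=\chi(Q)$.*

*Proof.* (a) The finiteness condition is preserved by sums and products: use the union, or the pairwise products, of the generators. For uniqueness, suppose an extension vanishes for $n\ge1$. Since $\Lambda$ is Noetherian, finitely many of its translates span all of them. These vanish at a common large index. So every translate vanishes at that index, and the extension is zero.

(b) By triangulation, assume $Q$ is a relatively open rational simplex with $r$ vertices. Choose integral generators $(w_i,n_i)$ of the rays of the cone over $Q\times\{1\}$. Each lattice point of the open cone is uniquely the sum of a lattice point in $\Pi=\sum_i(0,1]\,(w_i,n_i)$ and a nonnegative integral combination of the generators. Therefore

$$\Big(\sum_{n\ge1}u_n\tau^n\Big)\prod_{i=1}^r(1-\mathbb L^{-\nu\cdot w_i}\tau^{n_i})=\sum_{(w,j)\in\Pi\cap(\mathbb Z^I\times\mathbb Z)}\mathbb L^{-\nu\cdot w}\tau^j .$$

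Write the product over $i$ as $\sum_{j=0}^\delta\beta_j\tau^j$, with $\delta=\sum n_i$. The right side has degree $\delta$. Its leading coefficient comes from the top corner of $\Pi$ and equals $(-1)^r\beta_\delta$. So if we put $u_0=(-1)^{r-1}=\chi(Q)$, then

$$\sum_j\beta_ju_{n-j}=0\qquad\text{for all }n\ge\delta.$$

As $\beta_0$ and $\beta_\delta$ are units, this recurrence extends $u$ to $\mathbb Z$ and expresses every translate in terms of $\delta$ consecutive ones. ∎

## 3. The exponential integral

Call a pair $(U,f:U\to\mathbb A^1)$ **elementary** if $U$ is smooth and connected and $f$ is either smooth or constant. A product of elementary pairs is elementary.

A **frame** for $U$ is a smooth compactification $X$ together with closed subschemes $D_1,\dots,D_r$ whose supports have union $X\setminus U$. The function $f$ may have poles and indeterminacies on $X$. Put $d=\dim U$.

Choose positive integers $c_1,\dots,c_r$, called cutoffs, and set

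$$\mathcal A_n=\{\gamma\in X(k[[t]]):\operatorname{ord}_\gamma D_j\le c_jn\text{ for all }j\}.$$

Each such arc has its generic point in $U$, so there is a Laurent expansion

$$f(\gamma(t))=\sum_i f_i(\gamma)t^i .$$

The coefficient $f_i$ has weight $i$ for the $\mathbb G_m$-action.

Call $m$ a **level** for $\mathcal A_n$ if $\mathcal A_n$ is the preimage of a set $A\subset J_mX$ that is a finite disjoint union of stable locally closed subsets on which $f_0$ and $f_n$ are well-defined regular functions.

There is a constant $C$, independent of $n$, such that every $m\ge Cn$ is a level. To see this, cover $X$ by finitely many affine open sets. On each, choose finitely many generators $\sigma$ of the product of the ideals of the $D_j$. For some fixed $\kappa\ge1$, all the functions $\sigma^\kappa f$ are regular. Along an arc of $\mathcal A_n$, some $\sigma$ has order at most $n\sum c_j$. Where this order is constant, division of power series expresses $f_0$ and $f_n$ as regular functions of the $m$-jet, provided $m\ge(1+2\kappa\sum c_j)n$.

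Define, summing over the pieces of $A$,

$$\mathcal E_n=\mathbb L^{-md}\langle A,f_0,f_n\rangle\in\mathcal R .$$

This does not depend on the level, by (1), because $J_{m+1}X\to J_mX$ is an affine bundle of rank $d$. The same formula defines $\mathcal E_n(\mathcal A)$ for any other set $\mathcal A$ of arcs that has a level.

**Proposition 3.** *For every elementary pair there is an element $\Phi(U,f)\in\mathcal R$ with the following property. For every frame, once all cutoffs exceed a bound depending on the frame and on $f$, the sequence $(\mathcal E_n)$ is recurrent and $\mathcal E_0=\Phi(U,f)$. If $f$ is the constant $a$, then $\Phi(U,f)=[U]_a$.*

*Proof.* We compute the integrals of any two given frames on a common resolution.

**Step 1: local form of $f$.** Take the closure of $U$ in the product of $\mathbb P^1$, the two compactifications, and their blow-ups along each $D_j$. Applying (Res) gives a smooth compactification $Y$ with snc boundary $E=\bigcup E_i$. It maps to both frames, each $D_j$ pulls back to a divisor, and $f$ extends to $Y\to\mathbb P^1$.

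Suppose $f|_U$ is smooth. By generic smoothness there is a finite set $S\subset k$ such that $Y$ and all intersections of the $E_i$ are smooth over $\mathbb A^1\setminus S$. The reduced divisor $E\cup f^{-1}(S)$ is snc on $U$ and outside $f^{-1}(S)$. Use (Res) to make it snc everywhere without changing these two open sets, and keep the notation $Y$ and $E=Y\setminus U$.

Near a point of a stratum $E_I^\circ$, where $E_\emptyset^\circ=U$, there are then étale coordinates with $E_i=\{x_i=0\}$ for $i\in I$ and

$$f=a+g\,x^N,\qquad a\in k,\quad N\in\mathbb Z^I, \tag{4}$$

in one of two cases. Inequalities on $N$ are componentwise.

- **(i)** $g$ is a unit, $N\ne0$, and either $N\ge0$ or $N\le0$.
- **(ii)** $g=x_l$ is a coordinate with $l\notin I$, and $N\ge0$.

Over $\infty$ we have (i) with $N\le0$. Over $\mathbb A^1\setminus S$ we have (ii) with $N=0$. Over $a\in S$, at most one component of $f^{-1}(a)$ not contained in $E$ passes through the point, and it has multiplicity one. Otherwise, by normal crossings, the fibre would be singular somewhere in $U$. This gives (i) or, after absorbing a unit into $x_l$, (ii).

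Partition $Y$ into finitely many locally closed sets $B$, each lying in one stratum $E_I^\circ$ and in one such chart, with $g|_B$ either zero or nowhere zero. The data $I,a,g,N$ depend on $B$. If $f$ is constant, we need only the coordinates.

**Step 2: the local integral.** For $v\in\mathbb Z_{>0}^I$, let $\mathcal A(B,v)$ be the set of arcs on $Y$ with origin $y\in B$ and $\operatorname{ord}x_i=v_i$ for $i\in I$. Write

$$x_i(\gamma)=\sum_j x_{i,j}t^j,\qquad \xi_i=x_{i,v_i},\qquad |v|=\sum v_i.$$

For large $m$, the $m$-jets of these arcs form $B\times\mathbb G_m^I\times\mathbb A^{md-|v|}$, and the coordinate $x_{i,j}$ has weight $j$. We claim that

$$\mathbb L^{|v|}\,\mathcal E_n(\mathcal A(B,v))=\begin{cases}(\mathbb L-1)^{|I|}[B]_a&\text{if }N\cdot v>n,\\ \alpha_B&\text{if }N\cdot v=n,\\ 0&\text{if }N\cdot v<n,\end{cases}\tag{5}$$

where $\alpha_B$ is independent of $v$ and $n$.

*If $N\cdot v>n$*, then $f_0=a$ and $f_n=0$, which gives the first line. For constant $f=a$, that line holds for every $v$.

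*If $N\cdot v=n$*, then $f_0=a$ and $f_n=g(y)\xi^N$. When $g|_B=0$, we get $\alpha_B=(\mathbb L-1)^{|I|}[B]_a$. Otherwise put $\rho=\gcd N_i$. The primitive monomial $z=\xi^{N/\rho}$ has weight $n/\rho$ and extends to a system of monomial coordinates on $\mathbb G_m^I$. Hence

$$\alpha_B=-(\mathbb L-1)^{|I|-1}[\widetilde B]_a,\qquad \widetilde B=\{(y,z):g(y)z^\rho=1\}, \tag{6}$$

with $\mu_\rho$ acting by multiplication on $z$.

*If $N\cdot v<n$*, put $j=n-N\cdot v\ge1$. We vary one free jet coordinate $w$.

- In case (ii), take $w=x_{l,j}$. Adding $s$ to $w$ changes $f(\gamma)$ by $s\,\xi^Nt^n+O(t^{n+1})$.
- In case (i), choose $i$ with $N_i\ne0$ and take $w=x_{i,v_i+j}$. Adding $s$ to $w$ multiplies $x_i(\gamma)$ by $1+s\xi_i^{-1}t^j+O(t^{j+1})$. It multiplies $g(\gamma)$ by $1+O(t^{j+1})$, because $v_i\ge1$. So it changes $f(\gamma)$ by $s\,N_i\,g(y)\,\xi^N\xi_i^{-1}t^n+O(t^{n+1})$.

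In both cases $f_0$ is independent of $w$, while $f_n$ is affine in $w$ with invertible slope. Forgetting $w$ therefore identifies $\{f_n=0\}$ and $\{f_n=1\}$ with the same $\mu_n$-variety over $\mathbb A^1$. Their classes cancel, which proves (5). In particular, arcs along which $f$ has a pole contribute nothing.

**Step 3: summation.** Fix either frame, with map $h:Y\to X$ and Jacobian divisor $\sum(\nu_i-1)E_i$. On $\mathcal A(B,v)$ the order of $D_j$ is a linear form $\ell_j(v)$ with nonnegative integer coefficients. Every $v_i$ occurs in some $\ell_j$, so

$$P=\{v\in\mathbb R_{>0}^I:\ell_j(v)\le c_j\text{ for all }j\}$$

is bounded.

By properness, the arcs of $\mathcal A_n$ lift uniquely to $Y$. The lifts form the finite disjoint union of the sets $\mathcal A(B,v)$ with $v\in nP\cap\mathbb Z^I$. On each of these sets the Jacobian has constant order $\nu\cdot v-|v|$. Applying (Jac) and (1) at a large level gives

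$$\mathcal E_n=\sum_B\ \sum_{v\in nP\cap\mathbb Z^I}\mathbb L^{-\nu\cdot v}\cdot\mathbb L^{|v|}\mathcal E_n(\mathcal A(B,v)).$$

Let $P_>$ and $P_=$ be the parts of $P$ where $N\cdot v>1$ and $N\cdot v=1$. For constant $f$, put $P_>=P$ and $P_==\emptyset$. By (5) and Lemma 2, the sequence is recurrent, and

$$\mathcal E_0=\sum_B\Big(\chi(P_>)(\mathbb L-1)^{|I|}[B]_a+\chi(P_=)\,\alpha_B\Big),$$

where the second term is omitted if $P_=$ is empty.

**Step 4: Euler characteristics.** A polyhedral set has $\chi=0$ if all its nonempty fibres in one coordinate direction are half-open intervals $(0,b]$. Indeed, the cells above each cell of the base cancel. This applies to $P$ whenever $I\ne\emptyset$. For constant $f$ only $I=\emptyset$ survives, and $\mathcal E_0=[U]_a$.

Now let $f|_U$ be smooth. If $N\le0$, which includes the case $I=\emptyset$, then $P_>$ and $P_=$ are empty. Otherwise $N\ge0$ and $I\neq\emptyset$, and we have three facts.

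- The half-open interval criterion applies to $P$ and to $P\cap\{N\cdot v\le1\}$. Hence $\chi(P_>)=0$.
- If some $N_i=0$, it applies to $P_=$ in the direction $v_i$. Hence $\chi(P_=)=0$.
- If all $N_i>0$, take each $c_j$ at least as large as every coefficient of $\ell_j$. Then $\ell_j(v)\le c_j\,N\cdot v$, so $P_=$ is the whole open simplex $\{v>0:N\cdot v=1\}$. Hence $\chi(P_=)=(-1)^{|I|-1}$.

Thus, for all large cutoffs,

$$\mathcal E_0=\sum_{B:\ I\ne\emptyset,\ \text{all }N_i>0}(-1)^{|I|-1}\alpha_B. \tag{7}$$

The right side involves neither the cutoffs nor the choice between the two frames. ∎

Steps 2–4 show that (7) computes $\Phi(U,f)$ on any smooth compactification with snc boundary on which $f$ has the local form (4).

**Example.** Take $U=\mathbb G_m$, $f=x$, and the frame $(\mathbb P^1;\{0,\infty\})$. Then (5) gives

$$\mathcal E_n=-\mathbb L^{-n}+(\mathbb L-1)\sum_{n<v\le cn}\mathbb L^{-v}=-\mathbb L^{-cn}.$$

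So $\Phi(\mathbb G_m,x)=-1$, as expected from $\Phi(\mathbb A^1,x)=0$ and $\Phi(\mathrm{pt},0)=1$.

## 4. Proof of the theorem

**Multiplicativity.** Let $(U,f)$ and $(U',f')$ be elementary, with frames $(X;D)$ and $(X';D')$. Use the frame $(X\times X';\,D\times X',\,X\times D')$ for their product, and one large cutoff throughout. The set $\mathcal A_n$ for the product is the product of the sets for the factors, and $(f+f')_i=f_i+f'_i$. Lemma 1 gives

$$\mathcal E_n(U\times U',f+f')=\mathcal E_n(U,f)\star\mathcal E_n(U',f').$$

By Lemma 2(a) we may put $n=0$:

$$\Phi(U\times U',f+f')=\Phi(U,f)\star\Phi(U',f'). \tag{8}$$

**Additivity.** Let $(U,f)$ be elementary, and let $Z\subsetneq U$ be closed with $(Z,f|_Z)$ elementary. Choose a frame $(X;D)$ in which the closure $\overline Z$ is smooth. For $U$, $Z$ and $U\setminus Z$, use the frames

$$(X;D),\qquad(\overline Z;D\cap\overline Z),\qquad(X;D,\overline Z),$$

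where the intersection is scheme-theoretic. Give them the cutoffs $c$, $c$ and $(c,c')$. First choose $c$ large. Then choose $c'\ge c$ so large that $m=c'n$ is a level for the first two frames, for every $n$.

An $m$-jet of $X$ either has order at most $m$ along $\overline Z$ or is an $m$-jet of $\overline Z$, and not both. Therefore

$$\mathcal E_n(U,f)=\mathcal E_n(U\setminus Z,f)+\mathbb L^{-c'n\operatorname{codim}Z}\,\mathcal E_n(Z,f).$$

Putting $n=0$ gives

$$\Phi(U,f)=\Phi(U\setminus Z,f)+\Phi(Z,f). \tag{9}$$

**Extension to all varieties.** By generic smoothness and Noetherian induction, every variety over $\mathbb A^1$ has a partition into elementary pieces $W_1,\dots,W_s$ with each $W_1\cup\dots\cup W_j$ closed. It can be chosen to refine any two given finite partitions into locally closed subsets.

If an elementary subvariety is a union of some of the $W_j$, remove them in increasing order and apply (9). Its value under $\Phi$ is the sum of their values. So the sum of $\Phi$ over a partition into elementary pieces does not depend on the partition.

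This defines an additive map $\Phi:K_0(\mathrm{Var}_{\mathbb A^1})\to\mathcal R$, which is multiplicative by (8). By the constant case of Proposition 3, it sends every variety $T$ placed over a point $a$ to $[T]_a$. Taking $a=0$ shows that it is a unital homomorphism of $K_0(\mathrm{Var}_k)$-algebras.

**The value on a proper function.** Let $V:X\to\mathbb A^1$ be proper, with $X$ smooth and connected. The case of constant $V$ has just been treated. Otherwise let $S$ be the finite set of critical values, and put $U=X\setminus V^{-1}(S)$.

Compactify $X$ smoothly over $\mathbb P^1$. Since $V$ is proper, this adds points only over $\infty$. Then take a log resolution of the fibres over $S\cup\{\infty\}$. We obtain a compactification of $U$ whose boundary consists of exactly these fibres, and on which $V$ has the form (4).

The sets $B$ that contribute to (7) partition the strata $E_I^\circ$ of the fibres over $S$. On each of them $g$ is a unit, and $\widetilde B$ is the restriction of $\widetilde E_I^\circ$. So (6), (7) and (3) give

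$$\Phi(U,V)=-\sum_{a\in S}(\psi_{V,a})_a .$$

Adding back the removed fibres yields

$$\Phi[X,V]=\sum_{a\in S}\big([V^{-1}(a)]-\psi_{V,a}\big)_a=\sum_{a\in k}(\phi_{V,a})_a .$$

**Uniqueness.** By (Res), every elementary pair is dense and open in a smooth connected variety that is proper over $\mathbb A^1$. The complement has smaller dimension. By induction on dimension, classes of proper functions on smooth connected varieties generate $K_0(\mathrm{Var}_{\mathbb A^1})$ as a group. This proves both uniqueness statements. ∎
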